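\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rank}{\mathsf{rank}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\height}{\mathsf{ht}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\ext}{\mathsf{ext}}

\title{The Rank of a Set of Strings Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank of a finite set $X$ of strings is the least size of a dictionary $Y$ such that every string of $X$ is a concatenation of strings from $Y$.
N\'eraud proved in 1990 that deciding whether the rank is at most $k$ is NP-complete, and in 1993 he gave a near-linear time algorithm for $k=2$.
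For larger $k$, the best running time we are aware of is the $n^{O(k)}$ of exhaustive search, where $n$ is the total length of $X$.

We show that the problem is fixed-parameter tractable in $k$, and that it takes near-linear time for every fixed $k$.
Our algorithm is deterministic and works over any ordered alphabet.
It finds a dictionary of size at most $k$, or reports that there is none, in time $2^{O(k^5\log k)}\cdot n\log^k(m+1)$, where $m$ is the length of the longest string of $X$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a finite set $X$ of nonempty strings, a set $Y$ is a \emph{dictionary} for $X$ if $X\subseteq Y^*$, that is, if every string of $X$ is a concatenation of strings from $Y$.
The least size of a dictionary is the (combinatorial) \emph{rank} of $X$, denoted by $\rank(X)$.
For example, $\{aabca,\,aa,\,bcaaa\}$ has rank $2$, as witnessed by $\{a,\,bc\}$.
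A set with $\rank(X)=|X|$ is \emph{elementary}.
This notion goes back to the work of Ehrenfeucht and Rozenberg~\cite{ER78} on the D0L sequence equivalence problem.

Let $n$ be the total length of the strings of $X$ and let $m$ be the length of the longest one.
N\'eraud~\cite{N90} proved that deciding $\rank(X)\le k$ is NP-complete and that elementariness is co-NP-complete.
He then gave an $O(n\log^2 m)$ time algorithm for $k=2$~\cite{N93}.
Rank two is structurally special.
Castiglione, Fici and Restivo~\cite{CFR} showed that a set of rank two lies in a unique maximal two-generated monoid, and that the corresponding statement fails for rank three.

Bodlaender, Downey, Fellows, Hallett and Wareham~\cite{BDFHW95} brought the problem into parameterized complexity under the name \emph{Dictionary Generation}, with a motivation from molecular biology.
Hermelin, Rawitz, Rizzi and Vialette~\cite{HRRV08} studied the approximability of a weighted version.
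Recently, the hardness of computing the rank was used to prove lower bounds for tokenization~\cite{BHPV26} and for covering a finite language by a regular grammar~\cite{HS26}.

We consider the following two problems:
\begin{itemize}
\item \textsf{Rank}$(X,k)$: find a dictionary for $X$ of size at most $k$, or report that there is none;
\item \textsf{Elementary}$(X)$: decide whether $X$ is elementary.
\end{itemize}
Trying all $k$-tuples of substrings solves \textsf{Rank} in $n^{O(k)}$ time.
To our knowledge, it has been open whether the exponent can be made independent of $k$, and no near-linear time algorithm was known even for $k=3$.

\paragraph{Our contribution.}
We settle both questions.
The case $k=1$ only asks whether all strings are powers of one string, so we assume $k\ge2$.

\begin{theorem}\label{thm:main}
\emph{\textsf{Rank}$(X,k)$} can be solved deterministically in $2^{O(k^5\log k)}\cdot n\log^k(m+1)$ time.
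\end{theorem}

For $k=2$ this matches N\'eraud's bound.
The inequality $(\ln x)^k\le (k/\varepsilon)^k x^{\varepsilon}$, valid for $x\ge1$, gives the first corollary below.
The second one follows by asking for a dictionary of size $|X|-1$.

\begin{corollary}
For every fixed $\varepsilon>0$, \emph{\textsf{Rank}$(X,k)$} can be solved in $2^{O(k^5\log k)}\cdot n^{1+\varepsilon}$ time.
In particular, it is fixed-parameter tractable in $k$.
\end{corollary}

\begin{corollary}
If $|X|=k\ge3$, then \emph{\textsf{Elementary}$(X)$} can be solved in $2^{O(k^5\log k)}\cdot n\log^{k-1}(m+1)$ time.
\end{corollary}

We do not claim that the dependence on $k$ is optimal, but some exponential dependence is expected.
The known reduction turns a graph with edge set $E$ and vertex cover number $\tau$ into a set of rank $3|E|+\tau$ (see~\cite{BHPV26,HS26}).
Hence a $2^{o(k)}n^{O(1)}$ time algorithm would refute the Exponential Time Hypothesis~\cite{IPZ01}.

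\paragraph{Techniques and Ideas.}
An unknown dictionary $Y$ cuts the input into \emph{tokens}.
Guessing an endpoint of a token costs about $\log n$ bits, which we cannot afford $k$ times.
We guess the lengths of the words of $Y$ only up to a factor of two.
After that, $O(\log k)$ bits suffice to align two tokens of a word that is not highly periodic.
For this we use a dichotomy that Boneh, Golan and Shur~\cite[Section~3.1]{BGS24} apply to $2$-covers: either a long piece of the word has only $O(1)$ occurrences nearby, or the word is pinned down by the end of a run.
Guessing approximate lengths and then alignments is also central to the algorithm of Bulteau and Komusiewicz~\cite{BK14} for Minimum Common String Partition.
In that problem the number of blocks is the parameter, whereas here the number of tokens is unbounded.

Short words that hide between long ones cannot be located in this way.
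Our main point is that they need not be.
We collect \emph{valleys}, which are pairs of tokens with only shorter words between them, and try to parse the input with them.
If the parse gets stuck, or if two valleys continue the same word differently, then a short sequence of cheap guesses yields a valley of a new kind.
There are only $O(k^4)$ kinds.
When the process stops, the skipped words can be glued to the words before them.
This gives a dictionary that may differ from $Y$ but is no larger.

Highly periodic words can in general be aligned only modulo their period.
We handle them by appending short periodic strings to the input, and we leave their lengths to an integer program with $k^{O(1)}$ variables.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and lists the known tools.
Section~\ref{sec:hidden} describes the unknown dictionary and the text on which the algorithm works.
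Section~\ref{sec:marks} shows how to align tokens, and Section~\ref{sec:library} shows how to find new valleys.
Section~\ref{sec:report} extracts a dictionary and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Symbols come from an ordered alphabet and are compared in constant time.
Logarithms are binary.
Strings are indexed from $0$, and $S[a..b)$ is the substring on the positions $a,\dots,b-1$.
An integer $p\ge1$ is a \emph{period} of $S$ if $S[i]=S[i+p]$ whenever both sides are defined, and $\per(S)$ is the least period.
Two different occurrences of $S$ start at least $\per(S)$ positions apart.

A nonempty string is \emph{primitive} if it is not a power of a shorter string.
A \emph{Lyndon word} is a primitive string that is lexicographically least among its rotations.
For a string $u$ of length $p$, let $u^\infty$ be the two-way infinite string with period $p$ and $u^\infty[0..p)=u$.
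If $\per(S)=p$, then the least rotation $u$ of $S[0..p)$ is a Lyndon word and $S$ occurs in $u^\infty$.
We call $u$ the \emph{root} of $S$.

\begin{lemma}[see~\cite{L83}]\label{lem:lyndon}
Let $u$ be a Lyndon word of length $p$.
\begin{enumerate}
\item No nonempty proper prefix of $u$ is a suffix of $u$.
\item All occurrences in $u^\infty$ of a string of length at least $p$ start at positions congruent modulo $p$.
\item Every substring of $u^\infty$ of length at least $2p$ has least period $p$.
\end{enumerate}
\end{lemma}

\paragraph{Runs.}
A \emph{$p$-run} of a string is a maximal interval of length at least $2p$ on which the string has period $p$.
Two different $p$-runs share fewer than $p$ positions, since otherwise their union would have period $p$.

\paragraph{Codes.}
A set $D$ of nonempty strings is \emph{bifix} if none of its elements is a prefix or a suffix of another.
We often use the following consequence.
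If $B_1\cdots B_r$ is a prefix of $C_1\cdots C_s$ and all factors belong to $D$, then $B_i=C_i$ for all $i\le r$.
The mirror statement holds for suffixes.

The next lemma is a variant of two facts about maximal monoids from~\cite{CFR}.
Its short proof is in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:normal}
If $\rank(X)\le k$, then $X$ has a bifix dictionary $Y$ of at most $k$ substrings of strings of $X$ with the following property.
If $v$ is a substring of a string of $X$ and $v^e\in Y^*$ for some $e\ge1$, then $v\in Y^*$.
\end{lemma}

\subsection{Algorithmic Tools}

\begin{lemma}[String Algorithms~\cite{KMP77,ML84,B80}]\label{lem:tools}
Each of the following can be computed in linear time: all occurrences of a pattern in a text; the least period and the root of a string; the lengths of the longest common prefixes of a pattern with all suffixes of a text.
\end{lemma}

\begin{lemma}[Integer Programming~\cite{K87}]\label{lem:ilp}
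Given a system of linear inequalities with $N$ variables and encoding length $L$, one can find an integer solution, or report that there is none, in $N^{O(N)}L^{O(1)}$ time.
\end{lemma}

\subsection{Advice}

We describe a deterministic algorithm that reads a string of \emph{advice} bits.
We say that it computes an object \emph{with $b$ bits of advice} if it does so for some choice of the next $b$ bits.
The right choice may depend on the unknown dictionary.
In the end we try all advice strings and verify each output, so we only have to analyze the execution on the right advice.
Every procedure before Section~\ref{sec:ilp} takes $k^{O(1)}n$ time by Lemma~\ref{lem:tools} and direct scanning, so for these procedures we only count advice.

\section{The Hidden Factorization}\label{sec:hidden}

Until the proof of Theorem~\ref{thm:main}, we assume that $\rank(X)\le k$ and fix a dictionary $Y$ as in Lemma~\ref{lem:normal}.
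We call its elements \emph{words} and number them from $1$ in order of nondecreasing length.
The number of a word $A$ is its \emph{height} $\height(A)$.
The algorithm does not know the words and refers to them by their numbers.

The \emph{scale} of $A\in Y$ is the power of two $w_A$ with
\[
2w_A-1\le |A|\le 4w_A-2 .
\]
The algorithm receives all scales in addition to the advice.
Each scale has at most $\log(m+1)$ possible values.
We call $A$ \emph{highly periodic} if $\per(A)\le w_A/2$.
In this case $|A|\ge 4\per(A)-1$.

\subsection{Orbits of Highly Periodic Words}

Let $A$ be highly periodic with root $u$, and let $p=|u|$ and $U=u^\infty$.
A \emph{tile} is an interval $[s,t)$ of integers with $U[s..t)\in Y$, and its \emph{endpoints} are $s$ and $t$.
Since $Y$ is bifix, at most one tile starts and at most one tile ends at any integer.

The \emph{orbit} of $A$ is the maximal sequence of consecutive tiles that includes a tile spelling $A$.
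By Lemma~\ref{lem:lyndon}, it is unique up to a shift by a multiple of $p$.
Let $\tail(A)$ be the sequence of words that follow $A$ in its orbit, up to and excluding the next highly periodic word with root $u$.
If there is no such word, $\tail(A)$ extends to the end of the orbit.
We identify a sequence of words with its concatenation, and its length is always counted in symbols.

\begin{lemma}\label{lem:orbit}
Let $A$ be highly periodic with $\per(A)=p$.
\begin{enumerate}
\item Distinct endpoints in the orbit of $A$ are incongruent modulo $p$. In particular, the orbit is finite.
\item At most $k$ tiles of the orbit contain a multiple of $p$.
\item We have $|\tail(A)|<(8k+1)p$, and every highly periodic word of $\tail(A)$ has least period smaller than $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that two endpoints $x<x'$ are congruent.
The string $v=U[x..x+p)$ is a substring of $A$, and its power $U[x..x')$ belongs to $Y^*$.
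By Lemma~\ref{lem:normal}, $v\in Y^*$.
Repeating the factorization of $v$ gives a two-way infinite sequence of consecutive tiles, each of length at most $p$, with $x$ as an endpoint.
This sequence must be the orbit, which contradicts $|A|>p$.

(2) This is a standard critical factorization argument (cf.~\cite[Chapter~8]{L83}).
Suppose that two tiles of the orbit spell the same word $y$ and contain multiples of $p$ at offsets $i\le j$.
By (1), $d=j-i$ has a nonzero remainder $r$ modulo $p$.
The first tile gives $y[i..j)=U[0..d)$ and the second gives $y[i..j)=U[-d..0)$.
Comparing the last $r$ symbols, we get $U[0..r)=U[-r..0)$, which contradicts Lemma~\ref{lem:lyndon}(1).

(3) Let $y$ be a word of the orbit with $|y|\ge8p$.
Then $\per(y)=p$ and $w_y>2p$, so $y$ is highly periodic with root $u$.
Hence all words of $\tail(A)$ are shorter than $8p$.
By (2), the interval occupied by $\tail(A)$ contains at most $8k$ multiples of $p$, which gives the length bound.
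Finally, every word of the orbit has period $p$, and if $p$ is its least period then its root is $u$.
\end{proof}

\subsection{The Text}

For every highly periodic word $A$, take two new symbols $\#_A$ and $\#'_A$.
Let $[s,t)$ be a tile spelling $A$, and let $\tail(A)$ occupy $[t,t')$.
Put $\alpha=p\lfloor t/p\rfloor$ and $\beta=p\lceil t'/p\rceil$, and define
\[
\lambda_A=\#_A\,U[\alpha..t),\qquad
\rho_A=U[t'..\beta)\,\#'_A,\qquad
G_A=\lambda_A\,\tail(A)\,\rho_A=\#_A\,u^{e_A}\,\#'_A .
\]
We call $G_A$ the \emph{gadget} of $A$.
Since $e_A=(\beta-\alpha)/p\le 8k+3$, the algorithm can write down $G_A$ with $O(\log k)$ bits of advice once it knows $u$.
The gadget provides a copy of $\tail(A)$ at a known place.
In the input, all copies may lie deep inside long runs.

Let $\$$ be one more new symbol.
The strings $\$$, $\lambda_A$ and $\rho_A$ are the \emph{special words}.
Each of them contains exactly one new symbol, its \emph{special symbol}.
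Special words have height $k+1$, and by convention they are not highly periodic.
Let $D$ consist of $Y$ and the special words, so that $|D|\le3k+1$.

\begin{claim}
The set $D$ is bifix.
\end{claim}
\begin{proof}
Each special symbol occurs in only one word of $D$.
So the only possible violations are a word of $Y$ that is a suffix of $U[\alpha..t)$, and a word of $Y$ that is a prefix of $U[t'..\beta)$.
The first would be a proper suffix of $A$.
The second would be a tile of length less than $p$ starting at $t'$.
But a tile that starts at $t'$ is highly periodic with root $u$, and so it is longer than $p$.
\end{proof}

For $X=\{x_1,\dots,x_{|X|}\}$, the algorithm starts with the text
\[
W=\$\,\$\,x_1\,\$\,x_2\,\$\cdots x_{|X|}\,\$ .
\]
From time to time it appends a string $G_A\$$, at most once for each $A$.
Thus $|W|=O(k^2n)$, and $W$ always begins and ends with $\$$.
The text has a unique factorization $T_0T_1T_2\cdots$ over $D$, whose factors we call \emph{tokens}.
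Appending a gadget changes neither the existing tokens nor the runs that contain nonspecial tokens.

\section{Marking a Token}\label{sec:marks}

A \emph{type} is a name $c$ associated with a word $A\in D$ and an offset $o$, where $0\le o<|A|$.
A \emph{mark of type $c$} is the position at offset $o$ in a token spelling $A$, together with the name $c$.
The algorithm knows which word a type belongs to, but it does not know the offset.
Thus two marks of the same type align two tokens without revealing their endpoints.
We use the same letter for a mark and its position.

This section shows that few types suffice.

\begin{lemma}[Marking]\label{lem:mark}
Given a position $f$ of $W$, the algorithm can compute a mark on the token containing $f$ with $O(\log k)$ bits of advice, creating a new type if needed.
Over all calls, the following holds.
\begin{enumerate}
\item A word that is not highly periodic receives at most one type. Marks of a special word are at its special symbol.
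\item A highly periodic word receives at most $5k+3$ types. Each of its marks starts an occurrence of its root inside the token. The root is known as soon as the word is marked.
\end{enumerate}
\end{lemma}

The advice names the word $A$ of the token and says whether it is highly periodic.
If $A$ is special, then its special symbol is the nearest special symbol to $f$ on the left or on the right, including $f$ itself, and we are done.

Otherwise let $w=w_A$.
The token lies within distance $4w$ of $f$.
Since $|A|\ge2w-1$, it contains an interval of the form $[jw,(j+1)w)$.
With $O(1)$ bits the advice selects such an interval, which we call the \emph{window}.

\subsection{Words That Are Not Highly Periodic}

On the first call for $A$, the algorithm creates a type and returns the start of the window as the mark.
It stores the content $K$ of the window and $p=\per(K)$.
If $p\le w/2$, it also stores the distances from the mark to both ends of the $p$-run that contains the window.

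On a later call, the required mark $a$ starts an occurrence of $K$ and satisfies $|a-f|<4w$.
As in~\cite{BGS24}, there are two cases.

\paragraph{Case 1: $p>w/2$.}
Only $O(1)$ occurrences of $K$ start within distance $4w$ of $f$.
The advice selects the right one.

\paragraph{Case 2: $p\le w/2$.}
Every occurrence of $K$ lies in a $p$-run.
Occurrences in different $p$-runs overlap in fewer than $p$ positions, so they start more than $w/2$ apart.
Hence there are $O(1)$ candidates for the run that contains the occurrence at $a$, and the advice selects it.

Since $A$ is not highly periodic, $p$ is not a period of $A$.
So on at least one side, the periodic extension of $K$ stops at a mismatch inside $A$.
On that side, the distance from $a$ to the end of the run is the stored one.
One more bit selects the side, and this determines $a$.

\subsection{Highly Periodic Words}

Let $p=\per(A)$.
As $w\ge2p$, the window has least period $p$.
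From it the algorithm computes the root $u$ and the $p$-run $R$ that contains the token.

Fix once a tile $[s,t)$ spelling $A$ in $U=u^\infty$.
Identify $R$ with an interval of $U$ so that the token becomes $[s,t)$, and let $\gamma$ be the coordinate at which $R$ starts.
We call $\lceil\gamma/p\rceil$ the \emph{class} of the token.

\begin{claim}
The tokens spelling $A$ fall into at most $5k+3$ classes.
\end{claim}
\begin{proof}
Let $x\ge\gamma$ be the least coordinate at which a token starts.
The tokens between $x$ and $t$ lie in $R$, so they are consecutive tiles, and $x$ is an endpoint in the orbit of $A$.
By Lemma~\ref{lem:orbit}(2), $\lceil x/p\rceil$ has at most $k+1$ possible values.
The tokens with $x-\gamma<p$ therefore fall into at most $2k+2$ classes.

Now let $x-\gamma\ge p$, and let $B$ be the word of the token that ends at $x$.
The last $p$ symbols of $B$ determine $x$ modulo $p$, and hence they determine $x$ by Lemma~\ref{lem:orbit}(1).
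This token starts before $R$, so $x-\gamma$ is the length of the longest common suffix of $B$ and the part of $U$ before $x$.
Thus $B$ determines $\gamma$, which gives at most $|D|\le3k+1$ further classes.
\end{proof}

The algorithm keeps one type for each class that it has met.
The advice names the type of the current class, or says that the class is new.
For a new class, the mark is the start of an occurrence of $u$ inside the window.
The algorithm stores the number $e$ of occurrences of $u$ in $R$ that start before the mark.
For a later token of the same class, it returns the start of the $(e+1)$-st occurrence of $u$ in the run of that token.
Both positions have coordinate $(\lceil\gamma/p\rceil+e)p$, so they have the same offset in $A$.
This proves Lemma~\ref{lem:mark}.

\section{A Library of Valleys}\label{sec:library}

Let $a$ and $b$ be marks on tokens $T_i$ and $T_j$ with $i<j$.
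The \emph{interior} of $(a,b)$ is the sequence $T_{i+1},\dots,T_{j-1}$.
Interiors are compared as sequences of words.
The \emph{height} of an interior is the largest height of its words, or $0$ if it is empty.

\begin{definition}[Valley]
The pair $(a,b)$ is a \emph{valley} if the height $M$ of its interior is smaller than both $\height(T_i)$ and $\height(T_j)$.
Its \emph{label} is $W[a..b)$.
Its \emph{forward signature} consists of the type of $a$, the word $T_j$, and $M$.
Its \emph{backward signature} consists of the type of $b$, the word $T_i$, and $M$.
\end{definition}

A special token is never in the interior of a valley.

The algorithm maintains a \emph{library} of valleys, which we call \emph{links}.
A valley is \emph{new} if no link has the same forward signature, or if no link has the same backward signature.
Only new valleys are added to the library.
There are $O(k^2)$ types, $O(k)$ words and $O(k)$ heights, so the library always has $O(k^4)$ links.

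Consider a link with left type $c$, interior $P$, and right type $c'$, where $c'$ belongs to the word $B$.
The link \emph{applies forward} at a mark $a$ if $a$ has type $c$ and the tokens after the token of $a$ begin with the words $P,B$.
Adding the length of the label to $a$ then gives a mark of type $c'$ on this token $B$.
We say that the link \emph{leads} to this mark and to this token.

\begin{definition}[Defect]
A mark is \emph{forward-stuck} if it is not on the last token and no link applies forward at it.
A valley $(a,b)$ is \emph{forward-fresh} if no link that applies forward at $a$ leads to an interior token or to the token of $b$.
Applying backward, backward-stuck marks and backward-fresh valleys are defined by mirror symmetry.

A \emph{defect} is a stuck mark or a fresh valley, in either direction.
The \emph{level} of a stuck mark on a word $A$ is $2\,\height(A)$.
The level of a fresh valley whose interior has height $M$ is $2M+1$.
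\end{definition}

Our goal in this section is to turn any defect into a new link.

\begin{lemma}\label{lem:progress}
Given a defect, the algorithm can compute a new valley with $O(k\log k)$ bits of advice.
\end{lemma}

Since $D$ is bifix and $W$ begins and ends with $\$$, every claim of this section also holds in mirror image, with the same proof.

\subsection{Following and Comparing Links}

A \emph{forward walk} is a sequence of marks in which each mark is obtained from the previous one by a link that applies forward.
The algorithm sees symbols and not tokens, so it cannot test directly whether a link applies.
Nevertheless, it needs advice for only one step of a walk.

\begin{claim}[Walking]\label{clm:walk}
Given a set $\mathcal L$ of links and a mark, the algorithm can compute with $O(\log k)$ bits of advice a forward walk from this mark that uses links of $\mathcal L$ and ends at a mark where no link of $\mathcal L$ applies forward.
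\end{claim}
\begin{proof}
Say that a link \emph{matches} at a pair (position, type) if this type is its left type and its label occurs at this position.
A link that applies also matches.

Suppose that $L_1$ matches at a mark $a$, and that $L_2$ matches right after the label of $L_1$, with the right type of $L_1$.
Let $L_1$ have interior $P$ and right word $B$.
The label of $L_1$ ends with a prefix of $B$, and the label of $L_2$ begins with the rest of $B$.
So the text after the token of $a$ begins with the string $PB$.
Since $D$ is bifix, the tokens there are $P,B$, and $L_1$ applies.

The algorithm precomputes the occurrences of all labels.
While such a pair $L_1,L_2\in\mathcal L$ exists at the current mark, it follows $L_1$.
When no pair exists, the advice either says that no link of $\mathcal L$ applies or names one that does.
In the latter case the algorithm follows it, and no link of $\mathcal L$ matches at the resulting mark.
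\end{proof}

\begin{claim}[Trimming]\label{clm:trim}
Let $a$ and $b$ be marks on $T_i$ and $T_j$, where $i<j$, and let the interior of $(a,b)$ have height less than $\height(T_i)$.
With $O(\log k)$ bits of advice, the algorithm can compute a mark $b'$ on a token $T_{j'}$ with $i<j'\le j$ such that
\begin{enumerate}
\item $(a,b')$ is a valley, or
\item $b'$ is backward-stuck and $\height(T_{j'})<\height(T_i)$.
\end{enumerate}
\end{claim}
\begin{proof}
Use Claim~\ref{clm:walk} to walk backward from $b$ with the whole library.
Let $b'$ be the last mark of the walk that lies on a token to the right of $T_i$.
Among the marks of the walk at positions greater than $a$, it is the last or the second last, so one bit identifies it.
Another bit says whether $(a,b')$ is a valley.

Suppose that it is not.
Its interior is lower than $T_i$, so some interior token is at least as high as $T_{j'}$.
Hence $\height(T_{j'})<\height(T_i)$.
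If the walk continued from $b'$, its next step would be a valley from some $T_{i'}$ with $i'\le i$ to $T_{j'}$.
For $i'=i$, the pair $(a,b')$ would be a valley.
For $i'<i$, we would have $\height(T_i)<\height(T_{j'})$.
Both are impossible, so the walk ends at $b'$, and $b'$ is backward-stuck.
\end{proof}

A link $(a,b)$ is \emph{minimal} if no link that applies forward at $a$ leads to an interior token of $(a,b)$.

\begin{claim}[Splitting]\label{clm:split}
Let $(a,b)$ be a forward-fresh valley or a minimal link, and let its interior have height $M$.
Given a position in an interior token, the algorithm can compute a defect of level at most $2M$ with $O(\log k)$ bits of advice.
\end{claim}
\begin{proof}
Mark that token and apply Claim~\ref{clm:trim} to $a$ and this mark.
The result $b'$ lies on an interior token of $(a,b)$, which has height at most $M$.
If $b'$ is stuck, its level is at most $2M$.
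Otherwise $(a,b')$ is a valley whose interior has height less than $M$.
It is forward-fresh, because no link leads from $a$ into the interior of $(a,b)$.
\end{proof}

\begin{claim}[Comparing]\label{clm:compare}
Let $(a,b)$ and $(a',b')$ be valleys with interiors $P\ne P'$, and let $Q$ be the longest common prefix of the sequences $P$ and $P'$.
Let $E$ and $E'$ be the tokens that follow $Q$ in the two valleys, so that at least one of them is an interior token.
Suppose that positions $x,x'$ are known with $W[x..t)=W[x'..t')$, where $t$ and $t'$ are the positions just after the tokens of $a$ and $a'$.
Then the algorithm can compute a position in $E$ and a position in $E'$ with $O(1)$ bits of advice.
\end{claim}
\begin{proof}
The string from $x$ to the start of $E$ equals the string from $x'$ to the start of $E'$.
If $E$ and $E'$ spell different words, then neither is a prefix of the other.
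So the first mismatch between the suffixes of $W$ at $x$ and $x'$ falls inside both tokens.

If they spell the same word, then they are not both interior, by the choice of $Q$.
Say that $E$ carries the mark $b$.
Then $b$ lies in $E$ and $x'+(b-x)$ lies in $E'$.
\end{proof}

If $a$ and $a'$ have the same type, Claim~\ref{clm:compare} applies with $x=a$ and $x'=a'$.

\subsection{From a Defect to a New Valley}

We show that $O(\log k)$ bits of advice turn a defect into a new valley or into a defect of smaller level.
Levels are positive and at most $2k+2$, so this proves Lemma~\ref{lem:progress}.
By symmetry, it suffices to consider forward defects.

\paragraph{Case 1: a forward-stuck mark $a$ on a token $T_i$.}
Let $A$ be the word of $T_i$.
We first find a position $f$ in a token $T_j$ with $j>i$ such that all tokens between $T_i$ and $T_j$ are lower than $A$.

If $A$ is special, let $f$ be the position of the next special symbol after $a$.
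Otherwise let $w=w_A$, and let $f'$ be the first of $a+w$, $a+2w$, $a+3w$, $a+4w$ that lies beyond $T_i$.
Fewer than $w$ positions lie strictly between $T_i$ and $f'$.
As $w\le|A|$, every nonspecial token contained in them is lower than $A$.
If some special token after $T_i$ starts at or before $f'$, let $f$ be the position of the next special symbol after $a$.
Otherwise let $f=f'$.
The choice of $f$ takes $O(1)$ bits.

Now mark the token of $f$ and apply Claim~\ref{clm:trim}.
We obtain a stuck mark on a word lower than $A$, or a valley $(a,b')$.
The valley is forward-fresh because $a$ is stuck, and its level is at most $2(\height(A)-1)+1$.
In both cases the level has decreased.

\paragraph{Case 2: a forward-fresh valley $(a,b)$ with interior $P$ of height $M$.}
If the valley is new, we are done.
Otherwise the advice names a link $(a',b')$ with the same forward signature.
Its interior $P'$ differs from $P$, since otherwise this link would lead from $a$ to the token of $b$.
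The marks $a$ and $a'$ have the same type, so Claim~\ref{clm:compare} gives positions in the tokens $E$ and $E'$.

If $P$ is not a prefix of $P'$, then $E$ is an interior token of $(a,b)$.
Claim~\ref{clm:split} then gives a defect of level at most $2M$.

Otherwise $P$ is a proper prefix of $P'$.
Then $E'$ is the interior token of $(a',b')$ that follows $P$, and $\height(E')\le M$.
Mark $E'$ and apply Claim~\ref{clm:trim} to $a'$ and this mark, obtaining a mark $d$.
If $d$ is stuck, its level is at most $2M$.
Otherwise $(a',d)$ is a valley.
The mark $d$ is not on $E'$, because the interior would then be $P$, whose height $M$ is not smaller than $\height(E')$.
So $d$ lies in the copy of $P$ that follows $a'$.
A link that leads from $a'$ into this copy would also lead from $a$ into the interior of $(a,b)$.
Hence $(a',d)$ is forward-fresh, and its level is at most $2M-1$.

This completes the proof of Lemma~\ref{lem:progress}.

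\section{Reporting a Dictionary}\label{sec:report}

We first enlarge the library until its minimal links parse the text in a uniform way.
Then we turn this parse into a dictionary.

\subsection{Reaching a Uniform Walk}

The algorithm starts with an empty library and works in rounds.
It keeps track of the minimal links as follows.
When a link is added, the advice says whether it is minimal and lists the older links that cease to be minimal.
A link never becomes minimal again, so this costs $O(k^4\log k)$ bits in total.
A round has three steps.

\paragraph{Step 1: gadgets.}
The algorithm appends $G_A\$$ for every highly periodic word $A$ whose gadget is missing and whose root is the root of an already marked highly periodic word.
The advice names these words, their roots and the exponents $e_A$.

\paragraph{Step 2: the walk.}
The algorithm walks forward from the mark on the first token, using only minimal links (Claim~\ref{clm:walk}).
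If any link applies forward at a mark, then one that leads to the nearest token is minimal.
So if the walk ends before the last token, its last mark is forward-stuck.
In that case the algorithm adds a link by Lemma~\ref{lem:progress} and starts a new round.

\paragraph{Step 3: uniformity.}
Now the walk reaches the last token, and so it visits every special token.
The \emph{left word} of a link is the word of its left mark.
The advice says whether the following condition holds.
\begin{description}
\item[(U1)] For every word $A\in D$ that is not highly periodic, all minimal links with left word $A$ have the same interior.
\end{description}
If it holds, we denote this interior by $\ext(A)$.
For a highly periodic word $A$ whose gadget is present, we put $\ext(A)=\ext(\lambda_A)$.
This is defined because the walk visits $\lambda_A$, and it is a prefix of $\tail(A)$ because $\rho_A$ is special.
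Also, $\ext(\$)$ is empty because $W$ begins with $\$\$$.

A minimal link with left word $A$ is \emph{ordinary} if its interior is $\ext(A)$.
It is \emph{deep} if it is not ordinary, $A$ is highly periodic, and its left token and interior together lie in one $\per(A)$-run and form the sequence
\begin{equation}\label{eq:deep}
A_0\,\tail(A_0)\;A_1\,\tail(A_1)\cdots A_q\,\tail(A_q),
\end{equation}
where $A_0=A$ and all $A_i$ are highly periodic with the same root.
These tokens are consecutive tiles of one orbit.
So the $A_i$ are distinct by Lemmas~\ref{lem:lyndon}(2) and~\ref{lem:orbit}(1), and their gadgets are present by Step~1.
If (U1) holds, the advice also says whether the second condition holds.
\begin{description}
\item[(U2)] Every minimal link is ordinary or deep.
\end{description}

\begin{claim}\label{clm:uniform}
If (U1) or (U2) fails, then the algorithm can compute a minimal link and a position in one of its interior tokens with $O(\log k)$ bits of advice.
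\end{claim}
\begin{proof}
If (U1) fails, the advice names two links that violate it.
They have the same left type by Lemma~\ref{lem:mark}, so Claim~\ref{clm:compare} gives the required position.

Otherwise the advice names a minimal link $(a,b)$, on tokens $T_i$ and $T_j$, that is neither ordinary nor deep.
By (U1), its left word $A$ is highly periodic.
Let $p=\per(A)$, and let $h$ be the first position after the $p$-run that contains $T_i$.
The algorithm can compute $h$, because $a$ starts an occurrence of the root inside $T_i$.
If $h$ lies in an interior token, we are done.

So assume that $T_i,\dots,T_{j-1}$ lie in the run.
They are then consecutive tiles of the orbit of $A$.
Let $T_{i'}$ be the last of them that is highly periodic with the same root as $A$.
Let $F$ be its word and let $t$ be the position just after it.
The sequence $T_{i'+1},\dots,T_{j-1}$ is a prefix of $\tail(F)$, and it is a proper prefix because the link is not deep.
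Let $y$ be the next word of $\tail(F)$.

If $T_j$ spells $y$, then $t\le b<t+|\tail(F)|$.
Otherwise $y$ does not occur at the start of $T_j$, because $D$ is bifix.
So the run stops before this occurrence of $y$ is complete, and $t\le h<t+|\tail(F)|$.

Let $x$ be the largest position with $x\le t$ and $x\equiv a\pmod p$.
By Lemma~\ref{lem:orbit}(3), $x$ is within distance $(8k+2)p$ of $b$ or of $h$.
Hence $O(\log k)$ bits determine $x$.

If $i'>i$, then $x-1$ lies in the interior token $T_{i'}$, and we are done.
If $i'=i$, then $\lambda_A=\#_A\,W[x..t)$.
Take a minimal link $(a',b')$ with left word $\lambda_A$.
Its interior is $\ext(A)$, which differs from the interior of $(a,b)$.
Claim~\ref{clm:compare}, applied with $x$ and $x'=a'+1$, gives a position in an interior token of one of these two minimal links.
\end{proof}

If a condition fails, Claims~\ref{clm:uniform} and~\ref{clm:split} give a defect.
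The algorithm then adds a link by Lemma~\ref{lem:progress} and starts a new round.
Every round but the last adds a link, so there are $O(k^4)$ rounds.
Apart from the tracking of minimal links, each round uses $O(k\log k)$ bits.
We have proved the following.

\begin{lemma}\label{lem:uniform}
Given the scales and $O(k^5\log k)$ bits of advice, the algorithm computes in $k^{O(1)}n$ time a library that satisfies (U1) and (U2), together with a walk along minimal links from the first token of $W$ to the last.
\end{lemma}

\subsection{From a Uniform Walk to a Dictionary}\label{sec:ilp}

The strings $A\,\ext(A)$ now form a dictionary, but the algorithm does not know where they begin and end.
An integer program will find endpoints that serve equally well.

\begin{lemma}\label{lem:extract}
Given the output of Lemma~\ref{lem:uniform} and $O(k^5\log k)$ further bits of advice, a dictionary for $X$ of size at most $k$ can be computed in $2^{O(k^5\log k)}\cdot n$ time.
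\end{lemma}

\paragraph{Construction.}
The advice says which minimal links are deep, and it gives the list $A_0,\dots,A_q$ of~\eqref{eq:deep} for each of them.
Let $a_0<a_1<\cdots$ be the marks of the walk, and let $c_i$ be the type of $a_i$.

For each type $c$ on the walk we introduce integer variables $\ell_c,r_c\ge0$.
The \emph{cell} of $a_i$ is the interval $[a_i-\ell_{c_i},\,a_i+r_{c_i})$.
For each highly periodic word $A$ whose gadget is present, we introduce integer variables $0\le s_A\le t_A\le2|W|$.
We put $z_A=u^\infty[s_A..t_A)$, where $u$ is the root of $A$.
We also let $\mu_A$ be the part of $W$ between the cells of the marks on $\lambda_A$ and $\rho_A$.
We impose four groups of constraints.
\begin{description}
\item[(C1)] The variable $\ell_c$ is at most the length of the longest common suffix of the strings $W[0..a_i)$ with $c_i=c$.
The variable $r_c$ is at most the length of the longest common prefix of the strings $W[a_i..|W|)$ with $c_i=c$.
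For the type of $\$$, we require $\ell_c=0$ and $r_c=1$.
\item[(C2)] We require $r_{c_i}+\ell_{c_{i+1}}=a_{i+1}-a_i$ if the step from $a_i$ uses an ordinary link, and $r_{c_i}+\ell_{c_{i+1}}\le a_{i+1}-a_i$ if it uses a deep link.
\end{description}
By (C1), all cells of type $c$ contain the same string, which we call $z_c$.
If $c$ is the type of a word $A\in Y$ that is not highly periodic, we put $z_A=z_c$.
By (C2), the text is partitioned into the cells and one \emph{gap} for each deep step.
The content of a gap depends only on the link, because it is the label without its first $r_{c_i}$ and last $\ell_{c_{i+1}}$ symbols.
\begin{description}
\item[(C3)] If a type $c$ on the walk belongs to a highly periodic word $A$, then $z_c=z_A$.
\item[(C4)] For each deep link used by the walk, the gap spells $\mu_{A_0}\,z_{A_1}\mu_{A_1}\cdots z_{A_q}\mu_{A_q}$.
\end{description}

We enforce (C3) and (C4) by linear constraints.
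Each of these equations concerns a single root $u$.
Let $p=|u|$ and $U=u^\infty$.
We first write every string of the equation as $U[x..y)$, with $x$ and $y$ affine in the variables.
The strings $z_A$ already have this form.
For the others, recall that every mark of a highly periodic word starts an occurrence of its root.
\begin{itemize}
\item For $z_c$, pick one mark of type $c$ on the walk and require its cell to lie in the $p$-run of its token. Then $z_c=U[-\ell_c..r_c)$.
\item For a gap, pick one step from $a_i$ to $a_{i+1}$ that uses the link, and require the gap to lie in the $p$-run of the token of $a_i$. Then the gap spells $U[r_{c_i}..\,a_{i+1}-a_i-\ell_{c_{i+1}})$.
\item For $\mu_A$, let $c$ and $c'$ be the types of $\lambda_A$ and $\rho_A$, and require $r_c\ge1$. Then $\mu_A=U[r_c-1..\,e_Ap-\ell_{c'})$.
\end{itemize}
An equation $U[x_0..y_0)=U[x_1..y_1)\cdots U[x_d..y_d)$ is then replaced by the constraints
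\begin{equation}\label{eq:linear}
y_0-x_0=\sum_{i=1}^d(y_i-x_i),\qquad x_1\equiv x_0,\qquad x_{i+1}\equiv y_i\quad(1\le i<d),
\end{equation}
with congruences modulo $p$.
These constraints imply the equation.
Each congruence is a linear equation with one auxiliary integer variable.

The algorithm solves the system by Lemma~\ref{lem:ilp}.
It outputs the set $Z$ of all nonempty strings $z_A$ that were defined, so $|Z|\le|Y|\le k$.

\paragraph{Correctness.}
We show that the system is feasible and that every solution yields a dictionary.

\begin{claim}
The system has an integer solution.
\end{claim}
\begin{proof}
For a type $c$ with word $A$ and offset $o$, set $\ell_c=o$ and $r_c=|A|-o+|\ext(A)|$.
For a highly periodic word $A$, take its tile $[s,t)$ with $0\le s<\per(A)$, and set $s_A=s$ and $t_A=t+|\ext(A)|$.

Every token $A$ visited by the walk is followed by $\ext(A)$.
For an ordinary step this is the definition.
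For a deep step it holds because $\ext(A)$ is a prefix of $\tail(A)$.
For the last token it holds because $\ext(\$)$ is empty.
So every cell consists of its token $A$ followed by $\ext(A)$, and (C1) and (C2) hold.

If $A$ is highly periodic, then $A\,\ext(A)$ is a stretch of the orbit of $A$.
So each of its cells lies in the run of its token and is a copy of $[s_A,t_A)$, shifted by a multiple of $p$.
This gives~\eqref{eq:linear} for (C3).

The string $\mu_A$ is $\tail(A)$ without its prefix $\ext(A)$, and its coordinates are congruent to those of this string in the orbit.
By~\eqref{eq:deep}, a gap lies in the run and is the stretch of the orbit formed by the consecutive pieces $\mu_{A_0},z_{A_1},\mu_{A_1},\dots,z_{A_q},\mu_{A_q}$.
This gives~\eqref{eq:linear} for (C4).
\end{proof}

\begin{claim}
Every integer solution satisfies $X\subseteq Z^*$.
\end{claim}
\begin{proof}
By (C1) and (C3), the cell of every mark on a word $A\in Y$ spells $z_A\in Z^*$.
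We show that every gap spells a string of $Z^*$, by induction on the least period $p$ of the left word of its link.

By (C4), it suffices to show that $\mu_A\in Z^*$ for every highly periodic word $A$ with $\per(A)=p$ whose gadget is present.
The step that leaves $\lambda_A$ is ordinary.
So $\mu_A$ is partitioned into the cells of marks on words of $\tail(A)$ and the gaps of the deep steps that leave these marks.
By Lemma~\ref{lem:orbit}(3), the left words of these deep steps have least periods smaller than $p$.
The induction hypothesis gives $\mu_A\in Z^*$.

Finally, every string of $X$ is the part of $W$ between the cells of two consecutive tokens $\$$.
It is partitioned into gaps and cells of marks on words of $Y$, so it belongs to $Z^*$.
\end{proof}

\paragraph{Complexity.}
The bounds in (C1) are computed in linear time per type by Lemma~\ref{lem:tools}, comparing all marks of the type with one of them.
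Steps that use the same link give the same constraint in (C2).
There are $O(k^2)$ equations in (C3), and $O(k^4)$ equations in (C4) with $O(k)$ factors each.
So the system has $O(k^5)$ variables and constraints, and its coefficients have absolute value $k^{O(1)}n$.
By Lemma~\ref{lem:ilp}, it is solved in $2^{O(k^5\log k)}\log^{O(1)}(n+1)$ time.
This proves Lemma~\ref{lem:extract}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enumerate the at most $\log^k(m+1)$ vectors of scales and all advice strings of length $O(k^5\log k)$.
For each choice, run the algorithms of Lemmas~\ref{lem:uniform} and~\ref{lem:extract}.
Abort a run if it attempts an undefined operation or exceeds the time bound $2^{O(k^5\log k)}\cdot n$.

If a run outputs a set $Z$ of at most $k$ strings, find their occurrences in $X$ and test $X\subseteq Z^*$ by dynamic programming over prefixes.
This takes $O(kn)$ time, as strings longer than $m$ can be discarded.
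Return the first set that passes the test, and report that $\rank(X)>k$ if none does.

Every returned set is a dictionary of size at most $k$.
If $\rank(X)\le k$, then the run with the scales of $Y$ and the right advice produces such a set.
The total time is $2^{O(k^5\log k)}\cdot n\log^k(m+1)$.
\end{proof}

\appendix
\section{Missing Proof}\label{app:missing}

We use the following form of the Defect Theorem.

\begin{lemma}[Defect Theorem~\cite{BPPR79}]\label{lem:defect}
Let $F$ be a finite set of nonempty strings.
If some string has two different factorizations over $F$, then $F\subseteq G^*$ for a set $G$ with $|G|<|F|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Consider the dictionaries for $X$ that consist of at most $k$ nonempty substrings of strings of $X$.
There are finitely many of them, and there is at least one.
Choose $Y$ among them so that $Y^*$ is maximal under inclusion and, subject to this, the total length of $Y$ is least.

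Suppose that $y,y'\in Y$ and that $y'=yv$ or $y'=vy$ for a nonempty string $v$.
Replacing $y'$ by $v$ does not shrink $Y^*$ and decreases the total length, a contradiction.
So $Y$ is bifix.

Now let $v$ be a substring of a string of $X$ with $v^e\in Y^*$ and $v\notin Y^*$.
Then $v^e$ has two different factorizations over $Y\cup\{v\}$.
By Lemma~\ref{lem:defect}, $Y\cup\{v\}\subseteq G^*$ for a set $G$ with $|G|\le|Y|$.
After deleting its empty and unused elements, $G$ consists of nonempty substrings of strings of $X$.
Since $Y^*\subsetneq G^*$, this contradicts the choice of $Y$.
\end{proof}

\end{document}
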